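\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\newcommand{\mB}{\mathcal B}
\newcommand{\mR}{\mathcal R}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Spectral shift functions of all orders for relatively bounded perturbations: a criterion, a sharp threshold, and optimal weights}
\author{Claude}
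\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $H+V$ be self-adjoint on the same domain. We prove that the Krein--Koplienko spectral shift functions $\eta_k$ of all orders exist if and only if
$$E_H(I)V(H-i)^{-1}\in\S^1\qquad\text{for every bounded interval }I.$$
More generally, if the Taylor remainders of orders $\geq k$ are trace class on test functions, then $\eta_m$ exists for all $m\geq\max(k,2k-2)$. This threshold is sharp: for every $k\geq3$ we construct a relatively compact $V$ for which all these remainders are trace class but none of $\eta_k,\ldots,\eta_{2k-3}$ exists. We also find the optimal integrability weight of $\eta_k$ when $V(H-i)^{-n}\in\S^1$ and $V(H-i)^{-1}\in\S^q$. Under the hypothesis of Chattopadhyay, van Nuland and Pradhan, it is $(1+|x|)^{-\max(n,k)}$, which improves their weight $(1+|x|)^{-n-k-\epsilon}$.
\end{abstract}

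\section{Introduction}

Spectral shift functions turn traces of operator Taylor remainders into integrals of scalar derivatives. Let $H$ be self-adjoint in a separable Hilbert space $\H$, and let $V$ be symmetric on $\dom H$. By the closed graph theorem, $V$ is relatively $H$-bounded. We call $(H,V)$ \emph{admissible} if $H+V$ is self-adjoint on $\dom H$. By the Kato--Rellich theorem, this holds whenever the $H$-bound of $V$ is less than $1$. For an admissible pair and $f\in C_c^\infty(\R)$, put
$$D_j(f):=\frac1{j!}\frac{d^j}{dt^j}f(H+tV)\big|_{t=0},\qquad \mR_k(f):=f(H+V)-\sum_{j=0}^{k-1}D_j(f).$$
We say that $D_j$ or $\mR_k$ \emph{is of class} $\S^p$ if it maps $C_c^\infty(\R)$ into the Schatten class $\S^p$. We say that \emph{$\eta_k$ exists} if $\mR_k$ is of class $\S^1$ and there is a real $\eta_k\in L^1_{\rm loc}(\R)$ with
\begin{equation}\label{eq:trace}
\Tr\mR_k(f)=\int_\R f^{(k)}(x)\eta_k(x)\,dx\qquad(f\in C_c^\infty(\R)).
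\end{equation}
This determines $\eta_k$ modulo polynomials of degree less than $k$.

Chattopadhyay, van Nuland and Pradhan \cite[Theorem 39]{CNP} proved that every $\eta_k$ exists, and is integrable against $(1+|x|)^{-n-k-\epsilon}$, provided that for some $n\geq2$
\begin{equation}\label{eq:CNP}
V(H-i)^{-p}\in\S^{n/p}\qquad(p=1,\ldots,n).
\end{equation}
Their theorem raises three questions.
\begin{enumerate}
\item[Q1.] For exactly which pairs do spectral shift functions of all orders exist?
\item[Q2.] Does $\eta_k$ exist as soon as the left-hand side of \eqref{eq:trace} is defined?
\item[Q3.] How fast can $\eta_k$ grow?
\end{enumerate}
The first question has the following answer.

\begin{thm}\label{thm:criterion}
For an admissible pair $(H,V)$, the following are equivalent.
\begin{enumerate}
\item $E_H(I)V(H-i)^{-1}\in\S^1$ for every bounded interval $I$.
\item $f(H+V)-f(H)\in\S^1$ for every $f\in C_c^\infty(\R)$.
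\item The spectral shift function $\eta_k$ exists for every $k\in\N$.
\end{enumerate}
\end{thm}

Condition (a) already follows from the single case $p=n$ of \eqref{eq:CNP}. It requires neither relative compactness nor any control of the trace norms as $I$ grows.

The answer to Q2 is yes for $k\leq2$ and no for every $k\geq3$. The next theorem gives the exact number of orders that can be lost.

\begin{thm}\label{thm:threshold}
Let $k\in\N$ and $k^*:=\max(k,2k-2)$.
\begin{enumerate}
\item Let $(H,V)$ be admissible, and let $\mR_m$ be of class $\S^1$ for $k\leq m\leq k^*$. Then $\mR_m$ is of class $\S^1$ for all $m\geq k$, and $\eta_m$ exists for all $m\geq k^*$.
\item If $k\geq3$, there is an admissible pair with $V(H-i)^{-1}$ compact such that $\mR_m$ is of class $\S^1$ for all $m\geq k$, but $\eta_m$ exists for no $m$ with $k\leq m<k^*$. For these $m$, the trace formula fails even if $\eta_m\,dx$ is replaced by an arbitrary locally finite measure.
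\end{enumerate}
\end{thm}

For Q3 we use two summability parameters. We write $\jap x=(1+x^2)^{1/2}$ and $\S^\infty=\mB(\H)$, so the second condition in \eqref{eq:nq} below is empty when $q=\infty$.

\begin{thm}\label{thm:weights}
Let $n,k\in\N$ and $q\in(1,\infty]$, and put
$$\sigma_k:=k+(n-1)\frac{\max(q-k,0)}{q-1}\qquad(\sigma_k:=k+n-1\text{ if }q=\infty).$$
\begin{enumerate}
\item Let $V$ have $H$-bound less than $1$, and suppose that
\begin{equation}\label{eq:nq}
V(H-i)^{-n}\in\S^1,\qquad V(H-i)^{-1}\in\S^q.
\end{equation}
Then $\eta_k$ exists and can be chosen so that $\int_\R|\eta_k(x)|\jap x^{-\sigma_k}dx<\infty$.
\item Let $\Omega\geq0$ be measurable with $\Omega(x)\to\infty$ as $x\to+\infty$. There is a pair as in \textnormal{(a)} for which $\int_\R|\eta_k(x)|\,\Omega(x)\jap x^{-\sigma_k}dx=\infty$ for every choice of $\eta_k$.
\end{enumerate}
\end{thm}

By interpolation, \eqref{eq:CNP} is equivalent to \eqref{eq:nq} with $q=n$. The optimal exponent in the setting of \cite{CNP} is therefore $\max(n,k)$.

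\paragraph{Earlier work}
For $V\in\S^k$, the existence of $\eta_k$ is due to Krein \cite{Krein} for $k=1$, Koplienko \cite{Koplienko} for $k=2$, and Potapov, Skripka and Sukochev \cite{PSS} in general. Van Nuland and Skripka treated bounded $V$. They obtained $\eta_n$ when $V(H-i)^{-1}\in\S^n$ \cite{vNS22}, and $\eta_{2n-1},\eta_{2n}$ when the resolvent difference lies in $\S^n$ \cite{vNS23}. Besides the general exponent $n+k+\epsilon$, the paper \cite{CNP} gives $n+\epsilon$ for $k=1$ and $k+\epsilon$ for $k\geq n$. Pradhan and Skripka \cite{PS} recently proved sign and uniqueness properties of $\eta_k$ for semibounded $H$ under the hypotheses of \cite{CNP}.

More is known in first order. Local trace class conditions go back to Birman's work in scattering theory, see \cite[Chapter 6]{Yafaev92}. Yafaev \cite{Yafaev05} constructed $\eta_1$ from differences of powers of resolvents, and Azamov and Sukochev \cite{AS} constructed it for their trace compatible perturbations. That $\eta_1$ exists under Theorem \ref{thm:criterion}(b) can be deduced from Krein's theorem for unitaries, and we do not claim this as new. Theorem \ref{thm:weights}(a) for $n=k=1$ is in \cite{CS,AP}. Optimal first-order weights for fractional relative perturbations are in \cite{APZ}.

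\paragraph{Methods and scope}
Our main analytic input is \cite{PSS}. We study remainders through the Helffer--Sj\"ostrand formula, as Bouclet \cite{Bouclet} did for differential operators. Trace class remainders turn out to force Schatten class properties of the lower derivatives. This lets us replace $H+tV$, locally in energy, by a nonlinear path of bounded operators to which \cite{PSS} applies. The counterexample uses Butterworth polynomials \cite{Butterworth} and the classical block Hankel linearisation of self-adjoint matrix polynomials, see \cite{GLR}.

We do not seek the largest class of functions $f$ in \eqref{eq:trace}. We also leave open whether, for $k\geq3$, the assumption on $\mR_k$ alone gives the existence statement in Theorem \ref{thm:threshold}(a).

\paragraph{Structure of the article}
Section \ref{sec:prel} fixes notation and recalls the results we use. Section \ref{sec:sum} relates the summability of remainders to that of derivatives. The three theorems are proved in Section \ref{sec:ssf}, and Section \ref{sec:app} applies them to second-order perturbations of the Laplacian.

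\section{Preliminaries}\label{sec:prel}

\paragraph{Notations and conventions}
We write $H_t=H+tV$, $R_z=(H-z)^{-1}$ and $R=R_i$, and $E_H$ is the spectral measure of $H$. The bounded extension of $(H-i)^{-1}V$ is
$$K:=(V(H+i)^{-1})^*.$$
We write $X\equiv Y$ if $X-Y\in\S^1$, and $s_n(X)$ for the singular values of $X$. We put $a_\pm=\max(\pm a,0)$. Constants $c,C>0$ may change from line to line. The maps $D_j$ and $\mR_k$ are extended to $\C+C_c^\infty(\R)$ by their defining formulas.

\subsection{Operator derivatives}

Every $f\in C_c^\infty(\R)$ has an extension $\tilde f\in C_c^\infty(\C)$, supported in any given neighbourhood of $\supp f$, with $\bar\partial\tilde f=O(|\Im z|^N)$ for all $N$. Put $d\omega_f=\pi^{-1}\bar\partial\tilde f(z)\,dx\,dy$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} states that
$$f(A)=\int(A-z)^{-1}\,d\omega_f(z)$$
for every self-adjoint $A$. We may use $z^\nu\tilde f$ and $\partial_x\tilde f$ as extensions of $x^\nu f$ and $f'$. Integration by parts shows that $\int F\,d\omega_f=0$ if $F$ is holomorphic near $\supp\tilde f$. It also shows that $\int F'\,d\omega_f=-\int F\,d\omega_{f'}$ if $F$ is holomorphic off $\R$ and locally $O(|\Im z|^{-C})$.

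Suppose that $\|V\psi\|\leq a\|H\psi\|+b\|\psi\|$ and $|t|a<1$. Then $H_t$ is self-adjoint on $\dom H$ and $\|V(H_t-i)^{-1}\|\leq(a+b)/(1-|t|a)$. The $j$-th $t$-derivative of $(H_t-z)^{-1}$ is therefore $O(|\Im z|^{-j-1})$, locally uniformly. Hence $t\mapsto f(H_t)$ is smooth in norm for $|t|a<1$, and
\begin{equation}\label{eq:Dj}
D_j(f)=(-1)^j\int R_z(VR_z)^j\,d\omega_f(z).
\end{equation}
The integral converges in $\mB(\H,\dom H)$. As a pointwise limit of difference quotients, $D_j$ is continuous from $C_c^\infty(\R)$ to $\mB(\H)$. We have $D_j(f)^*=D_j(\bar f)$ and
\begin{align}
D_j(fg)&=\sum_{l=0}^jD_l(f)D_{j-l}(g),\label{eq:Leibniz}\\
D_j(xf)&=HD_j(f)+VD_{j-1}(f)\qquad(j\geq1).\label{eq:rec}
\end{align}
The first identity is the product rule. The second follows from \eqref{eq:Dj} and $HR_z=1+zR_z$.

\subsection{Multiple operator integrals}

Let $A$ be self-adjoint, $G_z=(A-z)^{-1}$, and $X_1,\ldots,X_l\in\mB(\H)$. The multiple operator integral whose symbol is the divided difference of $f\in C_c^\infty(\R)$ equals
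$$T^A_{f^{[l]}}(X_1,\ldots,X_l)=(-1)^l\int G_zX_1G_z\cdots X_lG_z\,d\omega_f(z).$$
We use the following results from \cite[Theorems 1.1 and 5.3, Remark 5.4]{PSS}.

\begin{thm}\label{thm:PSS}
Let $A$ be self-adjoint.
\begin{enumerate}
\item If $W=W^*\in\S^m$, then the pair $(A,W)$ has an integrable spectral shift function of order $m$.
\item If $p,p_1,\ldots,p_l\in(1,\infty)$ and $\frac1p=\sum_j\frac1{p_j}$, then, with $C$ depending only on the exponents,
$$\|T^A_{f^{[l]}}(X_1,\ldots,X_l)\|_p\leq C\|f^{(l)}\|_\infty\prod_j\|X_j\|_{p_j}\qquad(f\in C_c^\infty(\R)).$$
\end{enumerate}
\end{thm}

For $X_j\in\S^{p_j}$ with $p_j\in[1,\infty)$ and $\sum_j1/p_j=1$, define
$$\Theta^A(g;X_1,\ldots,X_l):=\int\Tr(G_zX_1\cdots G_zX_l)\,d\omega_g(z).$$
Up to sign, this is $\Tr(T^A_{g^{[l-1]}}(X_1,\ldots,X_{l-1})X_l)$, or $\Tr(g(A)X_1)$ if $l=1$. Thus
\begin{equation}\label{eq:Theta}
|\Theta^A(g;X_1,\ldots,X_l)|\leq C\|g^{(l-1)}\|_\infty\prod_j\|X_j\|_{p_j}.
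\end{equation}
Differentiating the integrand in $z$ and integrating by parts gives
\begin{equation}\label{eq:cyclic}
\sum_{j=1}^l\Tr T^A_{f^{[l]}}(X_j,\ldots,X_l,X_1,\ldots,X_{j-1})=(-1)^{l-1}\Theta^A(f';X_1,\ldots,X_l).
\end{equation}

\section{Summability of derivatives and Taylor remainders}\label{sec:sum}

Throughout this section, $(H,V)$ is admissible.

\subsection{The first-order remainder}

\begin{lem}\label{lem:KD}
If $\mR_k$ is of class $\S^1$, then $KD_{k-1}(f)\in\S^1$ for all $f\in C_c^\infty(\R)$.
\end{lem}
\begin{proof}
Summing \eqref{eq:rec} over $j$ gives $VD_{k-1}(f)=\mR_k(xf)-(H+V)\mR_k(f)$. Multiplying by $R$, we obtain $KD_{k-1}(f)=R\,\mR_k(xf)-(HR+K)\mR_k(f)\in\S^1$.
\end{proof}

\begin{prop}\label{prop:first}
Conditions \textnormal{(a)} and \textnormal{(b)} of Theorem \ref{thm:criterion} are equivalent.
\end{prop}
\begin{proof}
The operator $(KE_H(I))^*$ differs from $E_H(I)V(H-i)^{-1}$ by a unitary factor. So (a) says that $KE_H(I)\in\S^1$ for bounded $I$. This follows from (b) by Lemma \ref{lem:KD}.

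Conversely, assume (a), and let $P=E_H([-N,N])$. The second resolvent identity gives
$$\mR_1(f)P=-\int\big((H+i)(H_1-\bar z)^{-1}\big)^*\,KP\,R_z\,d\omega_f(z).$$
As $\dom H_1=\dom H$, the first factor has norm $O(|\Im z|^{-1})$ on $\supp\tilde f$. Hence $\mR_1(f)P$ is trace class for all $f$ and $N$. By taking adjoints, so is $P\mR_1(f)$.

Fix $f$, and choose a real $\chi\in C_c^\infty(\R)$ with $\chi f=f$. Take $N>\|H\chi(H_1)\|$ such that $\supp\chi\subseteq[-N,N]$. Put $X=\mR_1(f)$ and
$$Y=\chi(H_1)(1-P)=\mR_1(\chi)(1-P).$$
Then $\|Y\|=\|(1-P)\chi(H_1)\|\leq\|H\chi(H_1)\|/N<1$. Moreover,
$$X(1-P)=f(H_1)Y=XY+f(H)PY.$$
Thus $X(1-Y)=XP+f(H)PY\in\S^1$. Since $1-Y$ is invertible, $X\in\S^1$.
\end{proof}

\subsection{Higher order remainders}

The next lemma passes from one order to the next.

\begin{lem}\label{lem:step}
Let $j\in\N$, and let $\mR_j$ be of class $\S^1$. Suppose that $D_l(f)D_{j-l}(g)\in\S^1$ for $0<l<j$ and all $f,g\in C_c^\infty(\R)$. Then $D_j$ and $\mR_{j+1}$ are of class $\S^1$.
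\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:module}
g(H)D_j(f)\equiv D_j(fg)\equiv D_j(f)g(H)\qquad(f,g\in C_c^\infty(\R)).
\end{equation}
By Lemma \ref{lem:KD} and the closed graph theorem, there are $C,N$ such that $\|KD_{j-1}(h)\|_1\leq C\|h\|_{C^N}$ for all smooth $h$ supported in $\supp f$. Applying \eqref{eq:rec} to $h_z(x)=f(x)/(x-z)$ yields
$$R_zD_j(f)-D_j(h_z)=(H-i)R_z\,KD_{j-1}(h_z).$$
The right-hand side is $\S^1$-continuous off $\R$, and its trace norm is $O(|\Im z|^{-N-2})$ on bounded sets. We integrate against $d\omega_g$. Since $\int h_z\,d\omega_g=fg$ in every $C^r$-norm, we get the first relation in \eqref{eq:module}. The second follows by taking adjoints.

Now choose $\chi\in C_c^\infty(\R)$ with $\chi f=f$. By \eqref{eq:Leibniz}, our assumption and \eqref{eq:module},
$$D_j(f)=D_j(\chi f)\equiv\chi(H)D_j(f)+D_j(\chi)f(H)\equiv2D_j(f).$$
Hence $D_j(f)\in\S^1$, and $\mR_{j+1}(f)=\mR_j(f)-D_j(f)\in\S^1$.
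\end{proof}

The number $2k-2$ enters as the degree of the square of a Taylor polynomial.

\begin{lem}\label{lem:Schatten}
Let $k\geq2$, and let $\mR_k,\ldots,\mR_{2k-2}$ be of class $\S^1$. Then $D_j$ is of class $\S^{(2k-2)/j}$ for $0<j<k$.
\end{lem}
\begin{proof}
By linearity, assume that $f$ is real and $|f|<1$. The function $v=\sqrt{1-f^2}+if$ is unimodular and lies in $1+C_c^\infty(\R)$. Put $U_j=D_j(v)$ and $U(t)=\sum_{j<k}t^jU_j$. By \eqref{eq:Leibniz}, $\sum_{a+b=l}U_a^*U_b=0$ for $l\geq1$. Hence, for real $t$,
$$U(t)^*U(t)=1+\sum_{l=k}^{2k-2}t^lE_l,\qquad E_l=\sum_{\substack{a+b=l\\a,b<k}}U_a^*U_b.$$
For $k\leq j\leq2k-3$, the operator $U_j=\mR_j(v)-\mR_{j+1}(v)$ is trace class. It follows that $E_l\equiv\sum_{a+b=l}U_a^*U_b=0$ for $k\leq l\leq2k-3$. Also $U(1)\equiv v(H_1)$, which is unitary, so $\sum_lE_l\in\S^1$. Therefore every $E_l$ is trace class, and so is $E:=\sum_l|E_l|$.

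Let $e_n=s_n(E)+2^{-n}$, with $n$ so large that $e_n\leq1$, and put $T=e_n^{-1/(2k-2)}\geq1$. On a subspace of codimension less than $n$ we have $\langle E\xi,\xi\rangle\leq e_n\|\xi\|^2$. For $\xi$ in this subspace and $|t|\leq T$,
$$\|U(t)\xi\|^2\leq\|\xi\|^2+T^{2k-2}\langle E\xi,\xi\rangle\leq2\|\xi\|^2.$$
Lagrange interpolation at $k$ equidistant points of $[-T,T]$ gives $\|U_j\xi\|\leq C_kT^{-j}\|\xi\|$. Thus $s_n(U_j)\leq C_ke_n^{j/(2k-2)}$. As $(e_n)$ is summable and $D_j(f)=\Im U_j$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:sum}
Under the assumptions of Theorem \ref{thm:threshold}\textnormal{(a)}, $\mR_m$ is of class $\S^1$ for all $m\geq k$. If $m\geq k^*$ and $0<j<m$, then $D_j$ is of class $\S^{m/j}$.
\end{prop}
\begin{proof}
Suppose that $\mR_k,\ldots,\mR_j$ are of class $\S^1$, where $j\geq k^*$. Then so are $D_k,\ldots,D_{j-1}$. Consider $D_l(f)D_{j-l}(g)$ with $0<l<j$. If one index is at least $k$, that factor is trace class. Otherwise both indices equal $k-1$, and both factors are Hilbert--Schmidt by Lemma \ref{lem:Schatten}. So Lemma \ref{lem:step} applies. By induction, all $\mR_j$ and $D_j$ with $j\geq k$ are of class $\S^1$. For $j<k$, the last assertion follows from Lemma \ref{lem:Schatten}.
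\end{proof}

\section{Spectral shift functions}\label{sec:ssf}

\subsection{Existence}

\begin{prop}\label{prop:exist}
Let $(H,V)$ be admissible and $m\in\N$. If $\mR_m$ is of class $\S^1$ and $D_j$ is of class $\S^{m/j}$ for $0<j<m$, then $\eta_m$ exists.
\end{prop}
\begin{proof}
Fix $L>0$. We first construct $\eta_m$ on $(-L,L)$.

\emph{Step 1: a bounded path.}
Choose $\kappa:\R\to[0,1]$ with $1-\kappa\in C_c^\infty(\R)$ and $\kappa=0$ on $[-2L,2L]$. Put $\phi(x)=x(1-\kappa(x)^2)$ and $F=2L\sgn H$. For $t$ near $0$, and for $t=1$, define the bounded self-adjoint operator
$$A(t):=\phi(H_t)+\kappa(H_t)F\kappa(H_t).$$
Write $A_0=A(0)$. For $0<j<m$, the $j$-th Taylor coefficient of $A(t)$ is
$$A_j=D_j(\phi)+\sum_{a+b=j}D_a(\kappa)FD_b(\kappa)\in\S^{m/j}.$$
Define $A_m:=A(1)-\sum_{j<m}A_j$. Modulo $\S^1$, this is the sum of the terms $D_a(\kappa)FD_b(\kappa)$ with $a,b<m\leq a+b$. So $A_m\in\S^1$ by H\"older's inequality. In particular,
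$$W:=A(1)-A_0=A_1+\cdots+A_m\in\S^m.$$

\emph{Step 2: comparison with $H_t$.}
The range of $E_{H_t}([-2L,2L])$ reduces $A(t)$, and $A(t)=H_t$ on it. Let $B(t)$ be the part of $A(t)$ in the orthogonal complement. Then
\begin{equation}\label{eq:compare}
f(A(t))-f(H_t)=0\oplus f(B(t))\qquad(f\in C_c^\infty(-2L,2L)).
\end{equation}
We have $A_0=\psi(H)$ with $\psi(x)=x(1-\kappa^2)+2L\kappa^2\sgn x$. Here $\psi(x)=x$ on $[-2L,2L]$ and $|\psi|\geq2L$ elsewhere. Hence the left-hand side of \eqref{eq:compare} vanishes at $t=0$. It is norm continuous near $0$. It is compact at $t=1$, because $W$ and $f(H_1)-f(H)$ are compact.

Apply this to a function equal to $1$ on $[-L,L]$. We find that $E_{B(t)}([-L,L])$ is zero for small $t$ and has finite rank for $t=1$. Consequently, for $f\in C_c^\infty(-L,L)$ we have $f(A(t))=f(H_t)$ for small $t$, and
\begin{equation}\label{eq:finite}
\|f(A(1))-f(H_1)\|_1\leq C\|f\|_\infty.
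\end{equation}

\emph{Step 3: the trace.}
For bounded self-adjoint $X$, the resolvent expansion gives
$$f(A_0+X)=f(A_0)+\sum_{l=1}^{m-1}T^{A_0}_{f^{[l]}}(X,\ldots,X)+O(\|X\|^m).$$
Insert $X=A(t)-A_0$ and compare powers of $t$. For $f\in C_c^\infty(-L,L)$, we get
$$\sum_{j<m}D_j(f)=f(A_0)+\sum_{l=1}^{m-1}\ \sum_{j_1+\cdots+j_l<m}T^{A_0}_{f^{[l]}}(A_{j_1},\ldots,A_{j_l}).$$
Here and below, $j_1,\ldots,j_l\in\{1,\ldots,m\}$. If $\widetilde\mR_m$ denotes the remainder of the pair $(A_0,W)$, it follows that
$$\mR_m(f)-\widetilde\mR_m(f)=f(H_1)-f(A(1))+\sum_{l=1}^{m-1}\ \sum_{j_1+\cdots+j_l\geq m}T^{A_0}_{f^{[l]}}(A_{j_1},\ldots,A_{j_l}).$$
The inner index set is invariant under cyclic permutations, and $A_{j_r}\in\S^{p_r}$ for $p_r=(j_1+\cdots+j_l)/j_r$. By \eqref{eq:cyclic}, \eqref{eq:Theta} and \eqref{eq:finite},
$$|\Tr\mR_m(f)-\Tr\widetilde\mR_m(f)|\leq C\sum_{l<m}\|f^{(l)}\|_\infty\leq C\|f^{(m-1)}\|_\infty.$$
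By the Hahn--Banach and Riesz--Markov theorems, this difference of traces equals
$$\int f^{(m-1)}\,d\nu=-\int f^{(m)}(x)\,\nu((-\infty,x])\,dx$$
for a finite measure $\nu$. Together with Theorem \ref{thm:PSS}(a), this gives $\eta^L\in L^1(-L,L)$ satisfying the trace formula on $C_c^\infty(-L,L)$.

Finally, $\eta^{L+1}-\eta^L$ has zero $m$-th distributional derivative on $(-L,L)$, so it is a polynomial of degree less than $m$ there. After subtracting these polynomials successively for $L=1,2,\ldots$, the functions agree on overlaps and define $\eta_m\in L^1_{\rm loc}(\R)$. Since $\Tr\mR_m(f)$ is real for real $f$, we may replace $\eta_m$ by its real part.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:criterion} and \ref{thm:threshold}\textnormal{(a)}]
Theorem \ref{thm:threshold}(a) follows from Propositions \ref{prop:sum} and \ref{prop:exist}. Its case $k=1$ gives (b)$\Rightarrow$(c) in Theorem \ref{thm:criterion}. The converse holds by definition, and (a)$\Leftrightarrow$(b) is Proposition \ref{prop:first}.
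\end{proof}

\subsection{Nonexistence below the threshold}

The example is a direct sum of matrices. Each summand behaves at low energy like a long chain whose ends are joined by a weak link of strength proportional to a polynomial $w(t)$. Functions varying slowly on the spectrum of the chain essentially detect only $|w|^2$, whose coefficients of degrees $k,\ldots,2k-3$ vanish. Functions that resolve this spectrum also detect $\Re w^2$, whose coefficients do not.

\begin{proof}[Proof of Theorem \ref{thm:threshold}\textnormal{(b)}]
Put $d=k-2$ and $N=8kd+1$. We use small parameters $\mu,\rho>0$, and set
$$\delta=\mu^{4k},\qquad\epsilon=\delta^{2d}=\mu^{N-1}.$$
All constants are independent of $\mu$ and $\rho$, and $t$ is real. A polynomial in $t$ is called \emph{negligible} if its coefficients of degree $\geq k$ are $O(\epsilon)$.

\emph{Step 1: the polynomials.}
Let $\beta(x)=\prod_\zeta(1-x/\zeta)$, where $\zeta$ runs over the $d$ roots of $1+x^{2d}$ in the upper half-plane. Then $|\beta(x)|^2=1+x^{2d}$ on $\R$. A pair of roots $e^{i\theta},-e^{-i\theta}$ contributes the factor $1+2\sin\theta\,(ix)+(ix)^2$. The root $i$, if present, contributes $1+ix$. So $\beta$ is a polynomial in $ix$ with strictly positive coefficients. Define
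$$w(t)=e^{i\pi/8}\,t\,\beta(\delta t)=\sum_{a=1}^{k-1}w_at^a,$$
and put $w_a=0$ for $a\geq k$. Then
\begin{equation}\label{eq:w}
|w(t)|^2=t^2+\epsilon t^{2k-2},\qquad\Re\big(w(t)^2\big)=\sum_{l=2}^{2k-2}\gamma_l\delta^{l-2}t^l,
\end{equation}
where the real constants $\gamma_l$ are all nonzero.

For $r\geq1$, put $y_r(t)=\sum_{a\geq1}w_{a+r-1}t^a$, so that $y_1=w$. The coefficient of $t^l$ in $y_r\bar y_s$ is the sum of $w_a\bar w_b$ over $a+b=l+r+s-2$ with $a\geq r$ and $b\geq s$. For $l\geq k$ the last two restrictions can be dropped, since $a<r$ forces $b\geq k$, and $b<s$ forces $a\geq k$. By \eqref{eq:w}, every $y_r\bar y_s$ is therefore negligible.

\emph{Step 2: the matrices.}
Let $J$ be the $N\times N$ tridiagonal matrix with diagonal entries $4$ and neighbouring entries $1$. Its spectrum lies in $(2,6)$. Let $\mathcal E\subset\C^N$ be spanned by the first and last basis vectors $e_1,e_N$. Define
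$$Y_r(t)=y_r(t)e_1e_N^*+\overline{y_r(t)}e_Ne_1^*,\qquad\Gamma(t)=\big(Y_{r+s}(t)/t\big)_{r,s=1}^d.$$
Thus $\Gamma$ is a self-adjoint matrix polynomial acting on $\mathcal E^d$, with bounded coefficients. The blocks of $\Gamma(0)$ vanish for $r+s>d+1$ and are invertible on $\mathcal E$ for $r+s=d+1$. Hence $\Gamma(0)$ is invertible.

Let $\Sigma(\xi_1,\ldots,\xi_d)=(\xi_2,\ldots,\xi_d,0)$. From $Y_r(t)/t=Y_r'(0)+Y_{r+1}(t)$ we get $\Gamma(t)=\Gamma(0)+t\Sigma\Gamma(t)$. Taking adjoints and inverting gives
$$\Gamma(t)^{-1}=(1-t\Sigma^*)\Gamma(0)^{-1}.$$
Let $B:\C^N\to\mathcal E^d$ send $\xi$ to $(P_{\mathcal E}\xi,0,\ldots,0)$, where $P_{\mathcal E}$ is the orthogonal projection. As $\Gamma(t)^{-1}$ is affine in $t$, we can define self-adjoint $h,v$ on $\C^N\oplus\mathcal E^d$ by
$$h+tv=\begin{pmatrix}\mu J+\rho tY_1'(0)&tB^*\\tB&-\rho^{-1}\Gamma(t)^{-1}\end{pmatrix}.$$
The matrix $h$ is block diagonal and $v_{22}=-\Sigma^*h_{22}$. Therefore
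\begin{equation}\label{eq:relbd}
\|v(h-i)^{-1}\|\leq C.
\end{equation}
We denote by $\mathsf r_m$ the Taylor remainders of the pair $(h,\mu v)$.

\emph{Step 3: an upper bound.}
Fix $L\geq2$, and let $|z|\leq L$ and $|t|\leq1$. Let $\rho\leq\rho_L$, where $\rho_L$ is independent of $\mu$ and ensures $\rho L\|\Gamma(t)\|\leq\frac12$. The lower right block of $h+tv-z$ has inverse
$$M=-\rho\Gamma(1+z\rho\Gamma)^{-1},$$
which is holomorphic in $z$. Put $X=t\Gamma B$, the column with entries $Y_2,\ldots,Y_{d+1}$. The Schur complement is
$$S=\mu J-z+\rho tY_1'(0)-t^2B^*MB=\mu J-z+\rho Y_1-z\rho^2X^*X+O(\rho^3).$$
For nonreal $z$,
$$(h+tv-z)^{-1}=\begin{pmatrix}0&0\\0&M\end{pmatrix}+Z,\qquad Z=\begin{pmatrix}1\\-tMB\end{pmatrix}S^{-1}\begin{pmatrix}1&-tB^*M\end{pmatrix}.$$
Hence $f(h+tv)=\int Z\,d\omega_f$ for $f\in C_c^\infty(-L,L)$.

The derivatives of $M$ and $S$ in $(t,\rho)$ are uniformly bounded, down to $\rho=0$. Also $\|S^{-1}\|\leq|\Im z|^{-1}$, since $S^{-1}$ is a corner of the resolvent. Taylor's formula in $\rho$ therefore gives
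$$Z=Z_0+\rho Z_1+\rho^2Z_2+O(\rho^3|\Im z|^{-C}),$$
and each $t$-derivative of the error obeys a bound of the same form. With $G=(\mu J-z)^{-1}$, the coefficients are
$$Z_0=\begin{pmatrix}G&0\\0&0\end{pmatrix},\qquad Z_1=\begin{pmatrix}-GY_1G&GX^*\\XG&0\end{pmatrix},$$
$$Z_2=\begin{pmatrix}GY_1GY_1G+zGX^*XG&-GY_1GX^*-zGX^*\Gamma\\-XGY_1G-z\Gamma XG&XGX^*\end{pmatrix}.$$

The polynomials $Z_0$ and $Z_1$ have degree less than $k$ in $t$. Each term of $Z_2$ depends on $t$ through one factor $Y_rY_s$, $t^{-1}Y_rY_s$ or $Y_rGY_s$. The first two are negligible, because $Y_rY_s=y_r\bar y_se_1e_1^*+\bar y_ry_se_Ne_N^*$. The third is
$$Y_rGY_s=y_r\bar y_sG_{NN}e_1e_1^*+\bar y_ry_sG_{11}e_Ne_N^*+G_{1N}\big(y_ry_se_1e_N^*+\bar y_r\bar y_se_Ne_1^*\big).$$
By Cramer's rule,
$$G_{1N}=G_{N1}=\pm\frac{\mu^{N-1}}{\det(\mu J-z)},\qquad\text{so}\qquad|G_{1N}|\leq\epsilon|\Im z|^{-N}.$$
Thus the coefficients of $Z_2$ of degree $\geq k$ are $O(\epsilon|\Im z|^{-C})$. For $m\geq k$, the $m$-th derivative of $f(h+tv)$ is consequently $O(\rho^2\epsilon+\rho^3)$ on $[-1,1]$. The dimension is fixed, so
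\begin{equation}\label{eq:upper}
\|\mathsf r_m(f)\|_1\leq C_{f,m}\,\rho^2\epsilon\qquad\big(m\geq k,\ f\in C_c^\infty(-L,L),\ \rho\leq\min(\epsilon,\rho_L)\big).
\end{equation}

\emph{Step 4: a lower bound.}
Since $\partial_zG=G^2$, we have
$$\Tr Z_2=\partial_z\Big(\Re(w^2)\,G_{1N}^2+|w|^2G_{11}G_{NN}+z\Tr(GX^*X)\Big).$$
Choose $g\in C_c^\infty(1,7)$ with $g(x)=x^{2N}$ on $[2,6]$. Put $f_\mu(x)=g(x/\mu)$, with extension $\tilde g(z/\mu)$, and substitute $z=\mu\zeta$. This gives
$$\int\partial_z(G_{1N}^2)\,d\omega_{f_\mu}=\mu^{-2}\int\partial_\zeta\big(\det(J-\zeta)^{-2}\big)\,d\omega_g=2N\mu^{-2}.$$
Indeed, by partial fractions, the last integral is minus the sum of the residues of $\zeta^{2N}\partial_\zeta(\det(J-\zeta)^{-2})$. This rational function is $-2N/\zeta+O(\zeta^{-2})$ at infinity.

By the same substitution, the other two terms of $\Tr Z_2$ contribute $\mu^{-2}$ times a negligible polynomial. So, for fixed $\mu$ and $k\leq m\leq2k-3$, formula \eqref{eq:w} yields
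$$\lim_{\rho\to0}\rho^{-2}\Tr\mathsf r_m(f_\mu)=\mu^{-2}\Big(2N\sum_{l=m}^{2k-2}\gamma_l\delta^{l-2}\mu^l+O(\epsilon)\Big).$$
We have $\delta^{m-2}\mu^m\geq\delta^{2d-1}\mu^{2k-3}=\epsilon\mu^{-2k-3}$, so the term $l=m$ dominates for small $\mu$. For all small $\mu$, and all $\rho$ sufficiently small depending on $\mu$, we conclude that
\begin{equation}\label{eq:lower}
|\Tr\mathsf r_m(\mu^mf_\mu)|\geq c\,\rho^2\epsilon\,\mu^{-8}\qquad(k\leq m\leq2k-3).
\end{equation}

\emph{Step 5: the direct sum.}
Take $\mu_n=8^{-n}$ for all large $n$. The intervals $I_n=(\mu_n,7\mu_n)\subset(0,1)$ are disjoint. Choose $\rho_n\leq\epsilon_n$ so small that \eqref{eq:lower} holds and that, for $|t|\leq1$, the matrix $h_n+tv_n$ has no eigenvalue in $[0,1]\setminus I_n$. This is possible because, for $z$ in that set, $\|G\|\leq1/\mu_n$ and $S=G^{-1}+O(\rho)$.

Let $(H,V)$ be the direct sum over $n$ of $\lceil\mu_n/(\rho_n^2\epsilon_n)\rceil$ copies of $(h_n,\mu_nv_n)$. By \eqref{eq:relbd}, $V(H-i)^{-1}$ is compact. Hence the $H$-bound of $V$ is zero and the pair is admissible. For fixed $f$ and $m\geq k$, the bound \eqref{eq:upper} applies to all but finitely many $n$. As $\sum_n\mu_n<\infty$, we get $\mR_m(f)\in\S^1$.

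Let $k\leq m\leq2k-3$ and $\varphi_n=\mu_n^mf_{\mu_n}$. This function is supported in $I_n$, so only the copies of the $n$-th block contribute to $\mR_m(\varphi_n)$. By \eqref{eq:lower},
$$|\Tr\mR_m(\varphi_n)|\geq c\mu_n^{-7}\to\infty,\qquad\text{whereas}\qquad\|\varphi_n^{(m)}\|_\infty=\|g^{(m)}\|_\infty.$$
No measure of finite variation on $[0,1]$ can therefore satisfy the trace formula.
\end{proof}

\subsection{Optimal weights}

Assume \eqref{eq:nq}, and let $\beta$ be the larger of $\|VR^n\|_1$ and $\|VR\|_q$. Replacing $q$ by $\max(q,k)$ preserves \eqref{eq:nq} and $\sigma_k$, so we assume $q\geq k$. For $\theta\in[0,1]$, put
$$\frac1{p(\theta)}=\theta+\frac{1-\theta}q,\qquad\alpha(\theta)=1+(n-1)\theta.$$
Let $P_a$ be the spectral projection of $\jap H$ for $[2^a,2^{a+1})$, where $a\in\Z$. Note that $P_a=0$ for $a<0$. Put $V_{a,b}=P_aVP_b$, $Q_N=\sum_{a\leq N}P_a$ and $V_N=Q_NVQ_N\in\S^1$. Part (b) of the next lemma adapts the argument of \cite[Lemma 32]{CNP}.

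\begin{lem}\label{lem:interp}
Under \eqref{eq:nq}, the following holds.
\begin{enumerate}
\item $\|V\jap H^{-\alpha(\theta)}\|_{p(\theta)}\leq\beta$. If $p(\theta)<\infty$, then for each $d\in\Z$ the sequence
$$\big(2^{-\alpha(\theta)\min(a,a+d)}\|V_{a,a+d}\|_{p(\theta)}\big)_{a\in\Z}$$
has $\ell^{p(\theta)}$-norm at most $2^n\beta$.
\item If the $H$-bound of $V$ is less than $1$, then $(H_t,V)$ satisfies \eqref{eq:nq}, with norms bounded uniformly in $t\in[0,1]$.
\item For $f\in C_c^\infty(\R)$, the norm $\|D_k(f)\|_1$ is bounded in terms of $f,n,k,\beta$. Moreover, $T^H_{f^{[k]}}(V_N,\ldots,V_N)\to D_k(f)$ in $\S^1$ as $N\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Apply the three lines theorem for Schatten classes \cite[Chapter 2]{Simon} to the function $z\mapsto V\jap H^{-1-(n-1)z}Q_N$, and let $N\to\infty$. This gives the first bound. Write $X=V\jap H^{-\alpha(\theta)}$ and $p=p(\theta)$. The operator $\sum_aP_aXP_{a+d}$ is a Fourier coefficient of $s\mapsto U_sXU_s^*$, where $U_s=\sum_ae^{ias}P_a$. Hence $\sum_a\|P_aXP_{a+d}\|_p^p\leq\beta^p$. This proves the claim for $d\leq0$. For $d>0$, use $V_{a,b}^*=V_{b,a}$.

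(b) Put $G=(H_t-i)^{-1}$. Telescoping $G^j-R^j$ gives
$$VG^j(1+tVR)=VR^j-t\sum_{l=1}^{j-1}(VG^l)(VR^{j+1-l}).$$
The inverse $(1+tVR)^{-1}=1-tVG$ is uniformly bounded. If $n=1$, the case $j=1$ proves the claim. Otherwise let $r_j=p(\frac{j-1}{n-1})$ for $1\leq j\leq n$, so that $VR^j\in\S^{r_j}$ by (a). Since $1/r_l+1/r_{j+1-l}=1/r_j+1/q$, induction on $j$ bounds $\|VG^j\|_{r_j}$ uniformly. The cases $j=1$ and $j=n$ give the claim.

(c) Write $f(H_t)=g(H_t)(H_t-i)^{-(k+1)n}$ with $g\in C_c^\infty(\R)$. By the product rule, $D_k(f)$ is a finite linear combination of integrals
$$\int C_0VC_1\cdots VC_k\,d\omega_g(z).$$
Here each $C_j$ is a nonempty product of factors $R_z$ and $R$, and $R$ occurs at least $(k+1)n$ times in total. So some $C_j$ contains $R^n$. If $j\geq1$, group the integrand as $C_0(VC_1)\cdots(VC_k)$. If $j=0$, group it as $(C_0V)\cdots(C_{k-1}V)C_k$, using bounded extensions.

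In either case one factor is trace class and the others are bounded. Their respective norms are at most $C|\Im z|^{-1}$, with $C$ depending only on $f,n,k,\beta$. This proves the bound. Replacing $V$ by $V_N$ inserts projections $Q_N$ around these factors. As $Q_N\to1$ strongly, the integrands converge in $\S^1$, and dominated convergence applies.
\end{proof}

\begin{prop}\label{prop:weighted}
Under \eqref{eq:nq}, there is a constant $C$ depending only on $n,q,k$ such that
$$|\Tr D_k(f)|\leq C\beta^k\,\|\jap x^{\sigma_k}f^{(k)}\|_\infty\qquad(f\in C_c^\infty(\R)).$$
\end{prop}
\begin{proof}
Write $\sigma=\sigma_k$ and $g=f'$, and assume $|f^{(k)}|\leq\jap x^{-\sigma}$. By Lemma \ref{lem:interp}(c) and \eqref{eq:cyclic}, it suffices to bound $\Theta^H(g;V_N,\ldots,V_N)$ uniformly in $N$. For $k=1$ we have $\sigma=n$ and $|\Tr(g(H)V_N)|\leq\|V\jap H^{-n}\|_1\leq\beta$. Let $k\geq2$.

Since $\sigma\geq k$, integration from $\pm\infty$ gives $|g^{(j)}|\leq C\jap x^{k-1-j-\sigma}$ for $0\leq j<k$. A smooth dyadic partition of unity therefore yields a finite decomposition $g=\sum_{l\geq0}g_l$ with
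$$\supp g_l\subseteq[-2^l,2^l],\qquad\|g_l^{(j)}\|_\infty\leq C2^{l(k-1-j-\sigma)}\quad(0\leq j<k).$$
Choose $\tilde g_l$ supported in $|z|<2^{l+1}$. We must sum the numbers
$$\Theta_{l,\mathbf a}:=\Theta^H(g_l;V_{a_1,a_2},\ldots,V_{a_k,a_1}),\qquad\mathbf a\in\{0,\ldots,N\}^k.$$
Indices are cyclic, so $a_{k+1}=a_1$.

\emph{Step 1: one block.}
We claim that $\Theta_{l,\mathbf a}=0$ if $\min_ja_j>l+2$. We also claim that, for finite $p_j$ with $\sum_j1/p_j=1$,
\begin{equation}\label{eq:block}
|\Theta_{l,\mathbf a}|\leq C2^{-l\sigma}\prod_{j=1}^k2^{-(a_j-l)_+}\|V_{a_j,a_{j+1}}\|_{p_j}.
\end{equation}
Call $j$ \emph{far} if $a_j>l+2$. For such $j$ we have $|H|\geq2^{a_j-1}$ on the range of $P_{a_j}$. On $\supp\tilde g_l$, we may thus replace the $j$-th resolvent by
$$R_zP_{a_j}=\sum_{\nu_j\geq0}z^{\nu_j}H^{-\nu_j-1}P_{a_j}.$$
If all indices are far, the integrand is holomorphic and $\Theta_{l,\mathbf a}=0$.

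Otherwise, $r\geq1$ resolvents remain. With $|\nu|=\sum\nu_j$, each term of the expansion is $\Theta^H(x^{|\nu|}g_l;X_1,\ldots,X_r)$, where the $X_s$ are the products of the factors between consecutive remaining resolvents. We have
$$\|(x^{|\nu|}g_l)^{(r-1)}\|_\infty\leq C(1+|\nu|)^k2^{l(|\nu|+k-r-\sigma)}.$$
By \eqref{eq:Theta} and H\"older's inequality, the term is bounded by
$$C2^{-l\sigma}\prod_{j\text{ far}}(1+\nu_j)^k2^{(l+1-a_j)(\nu_j+1)}\prod_{j=1}^k\|V_{a_j,a_{j+1}}\|_{p_j}.$$
Summing over the $\nu_j$ proves \eqref{eq:block}.

\emph{Step 2: summation.}
Write $a_j=l+d_j$, and fix $\mathbf d\in\Z^k$ with $d_{j_0}=\min_jd_j\leq2$. Let $\gamma=(q-k)/(q-1)$, with $\gamma=1$ if $q=\infty$. Put $\theta_j=\gamma/(2nk)$ for $j\neq j_0$, and choose $\theta_{j_0}$ so that $\sum_j\theta_j=\gamma$. The exponents $p_j=p(\theta_j)$ are finite, and
$$\sum_j\frac1{p_j}=1,\qquad\sum_j\alpha(\theta_j)=\sigma.$$
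By \eqref{eq:block}, Lemma \ref{lem:interp}(a) and H\"older's inequality in $l$, the terms with this $\mathbf d$ contribute at most $C\beta^k2^{\Phi}$, where
$$\Phi=\sum_j\min(d_j,d_{j+1})-\sum_j(d_j)_++(n-1)\sum_j\theta_j\min(d_j,d_{j+1}).$$
Put $|\mathbf d|=\max_j|d_j|$. The first two terms of $\Phi$ add up to
$$-\frac12\sum_j|d_j-d_{j+1}|-\sum_j(d_j)_-\leq-\big(\max_jd_j-d_{j_0}\big)-(d_{j_0})_-\leq2-|\mathbf d|.$$
In the last term of $\Phi$, the index $j_0$ contributes at most $2(n-1)$, and the others together contribute at most $|\mathbf d|/2$. Hence $\Phi\leq2n-|\mathbf d|/2$, and the sum over $\mathbf d$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
(a) We have $VE_H(I)\in\S^1$ for bounded $I$, so $\eta_k$ exists by Theorem \ref{thm:criterion}. Let $D_k^t$ denote the map $D_k$ for the pair $(H_t,V)$. Taylor's formula reads
$$\mR_k(f)=k\int_0^1(1-t)^{k-1}D_k^t(f)\,dt.$$
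By Lemma \ref{lem:interp}(b) and (c), the integrand is bounded in $\S^1$. Fubini's theorem, applied in an orthonormal basis, lets us take the trace inside the integral. Proposition \ref{prop:weighted} then gives
$$|\Tr\mR_k(f)|\leq C\|\jap x^{\sigma_k}f^{(k)}\|_\infty.$$
So there is a finite measure $\nu$, which we may take to be real, with $\Tr\mR_k(f)=\int f^{(k)}\jap x^{\sigma_k}d\nu$. The distribution $\jap x^{\sigma_k}\nu-\eta_k$ has zero $k$-th derivative, so it is a polynomial of degree less than $k$. Adding it to $\eta_k$ gives the required choice.

(b) Choose $\lambda_j\geq2^j$ $(j\in\N)$ such that $\lambda_{j+1}>2\lambda_j$ and $\Omega\geq2^{jk}$ on $[\lambda_j,\infty)$. Let $H$ be diagonal with eigenvalues $\lambda_j$ of multiplicities $M_j$. Let $V=r_j\lambda_j$ on the $j$-th eigenspace, where $0<r_j\leq\frac12$. The $H$-bound of $V$ is at most $\frac12$. Condition \eqref{eq:nq} holds if $\sum_jM_jr_j\lambda_j^{1-n}<\infty$ and, when $q<\infty$, also $\sum_jM_jr_j^q<\infty$.

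If $\sigma_k=k$, take $M_j=1$ and $r_j=2^{-j}$. Otherwise $n\geq2$ and $q>k$, and we take
$$r_j=\tfrac12\lambda_j^{-(n-1)/(q-1)},\qquad M_j=\lceil2^{-j}\lambda_j^{n-1}/r_j\rceil,$$
where $r_j=\frac12$ if $q=\infty$. In both cases the required series converge, and
\begin{equation}\label{eq:mass}
M_j(r_j\lambda_j)^k\geq c\,2^{-jk}\lambda_j^{\sigma_k}.
\end{equation}

By the scalar Taylor formula, one choice of the spectral shift function is
$$\eta_k(x)=\sum_jM_j\frac{(\lambda_j+r_j\lambda_j-x)^{k-1}}{(k-1)!}\,1_{[\lambda_j,\lambda_j+r_j\lambda_j]}(x).$$
In $L^1(0,2)$, the function $(1-x)^{k-1}1_{[0,1]}$ has positive distance from the polynomials of degree less than $k$. By scaling, every such polynomial $p$ satisfies
$$\int_{\lambda_j}^{\lambda_j+2r_j\lambda_j}|\eta_k-p|\,dx\geq cM_j(r_j\lambda_j)^k.$$
By \eqref{eq:mass}, each of these disjoint intervals contributes at least a fixed positive amount to $\int|\eta_k-p|\,\Omega\jap x^{-\sigma_k}dx$. The integral therefore diverges.
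\end{proof}

\begin{rem}
Under \eqref{eq:CNP}, our $\eta_k$ differs from that of \cite{CNP} by a polynomial $p$ of degree less than $k$. Integration by parts gives $\int f^{(k)}p\,dx=0$ for $f$ in the class $\mathfrak Q_n^k(\R)$ of \cite[Definition 26]{CNP}. So the trace formula holds on that whole class with the improved $\eta_k$.
\end{rem}

\section{Applications}\label{sec:app}

Condition \eqref{eq:CNP} forces $V$ to be relatively compact, and so excludes changes of the principal part of the Laplacian. Our results allow such changes. Let $\ell^1(L^2)$ be the space of functions on $\R^d$ whose $L^2$-norms over the unit lattice cubes are summable.

\begin{cor}
Let $H=-\Delta$ on $W^{2,2}(\R^d)$. Let $V=\sum_{|\alpha|\leq2}v_\alpha\partial^\alpha$ be symmetric on this domain, with $v_\alpha\in\ell^1(L^2)\cap L^\infty$. If $H+V$ is self-adjoint on $W^{2,2}(\R^d)$, then every $\eta_k$ exists. If the $H$-bound of $V$ is less than $1$ and $n>d/2+1$ is an integer, then $\eta_k$ can be chosen integrable against $\jap x^{-(n+k-1)}$.
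\end{cor}
\begin{proof}
The Birman--Solomyak theorem \cite[Theorem 4.5]{Simon} states that $v(x)g(-i\nabla)\in\S^1$ whenever $v,g\in\ell^1(L^2)$. For $n>d/2+1$ and $|\alpha|\leq2$, it applies to $g(\xi)=\xi^\alpha(|\xi|^2-i)^{-n}$. Hence $V(H-i)^{-n}\in\S^1$. The claims follow from Theorem \ref{thm:criterion} and from Theorem \ref{thm:weights} with $q=\infty$.
\end{proof}

For instance, let $H+V=-\operatorname{div}(a\nabla)$, where $a$ is a Lipschitz field of uniformly positive real symmetric matrices that equals the identity outside a compact set. By elliptic regularity, this operator is self-adjoint on $W^{2,2}(\R^d)$. Spectral shift functions of all orders therefore exist, however large $a-1$ is.

\end{document}
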